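\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\renewcommand{\Re}{\operatorname{Re}}

\title{Detecting power cancellation by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}\newtheorem*{remark*}{Remark}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\begin{abstract}
Jung and Lemke Oliver showed that power cancellation passes between
$\beta$-pretentious multiplicative functions down to the exponent
$(1+\beta)/2$, and no further. We give a short elementary proof of both
assertions. The upper bound comes from one pointwise inequality, and its
optimality from a choice of signs on each dyadic interval, with no use of
analytic continuation. The proof removes a restriction to exponents above
$3/4$. It covers all of the original statement except for one boundary case,
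which we show to be false. We also give brief proofs of their two theorems on
strong pretentiousness.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The theory of \emph{pretentiousness}, built by Granville and Soundararajan
(see, for example, \cite{GS2007}) around a theorem of Hal\'asz
\cite{Halasz1968}, compares multiplicative functions through their values at
the primes. Jung and Lemke Oliver \cite{JLO} asked how close $g(n)$ must be to
$f(n)$ if it is to inherit a power saving in the sum
\[S_f(x):=\sum_{n\leq x}f(n).\]
For $\beta\in(0,1]$, they call two multiplicative functions with values in the
closed unit disc \emph{$\beta$-pretentious} if
\[\mathbb{D}_\beta(f,g)^2:=\sum_p\frac{1-\Re(f(p)\bar g(p))}{p^\beta}<\infty.\]
This condition says nothing about the powers of small primes. To account for
them, define the multiplicative function $h(n)$ by $g=f*h$, and put
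\[H(\tau):=\sum_{p\leq 4^{1/\tau}}\sum_{k=0}^\infty\frac{|h(p^k)|^2}{p^{k\tau}}.\]
Throughout, we write
\[\theta:=\frac{1+\beta}{2}.\]
Our main purpose is to give a simple proof of their principal result
\cite[Theorem 1.1]{JLO}, in the following form. (All references to \cite{JLO}
are to the arXiv version.)

\begin{theorem}
\label{thm:main}
Let $\beta\in(0,1]$. Suppose that $f(n)$ and $g(n)$ are multiplicative, bounded
by $1$ in modulus, and $\beta$-pretentious, and that $S_f(x)\ll x^\alpha$.
\begin{enumerate}
\item Let $\sigma\geq\max(\alpha,\theta)$, with $\sigma$, $\alpha$, $\theta$
not all equal. If $H(2\sigma-1)<\infty$, then $S_g(x)\ll x^\sigma$.
\item If $f(n)$ and $g(n)$ are completely multiplicative and
$\alpha\neq\theta$, then $S_g(x)\ll x^{\max(\alpha,\theta)}$.
\item There is a completely multiplicative $f'(n)$, bounded by $1$ in modulus
and $\beta$-pretentious to $f(n)$, for which
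$S_{f'}(x)\ll x^{\theta-\epsilon}$ fails for every $\epsilon>0$.
\end{enumerate}
\end{theorem}

\noindent\emph{Three remarks:}
\begin{enumerate}
\item In \cite{JLO}, the first two parts are deduced from the Cauchy--Schwarz
inequality and two separate estimates for $\sum|h(n)|^2n^{-\tau}$, and the first
part requires $\sigma>3/4$. We bound $h(n)$ pointwise instead. The restriction
on $\sigma$ then disappears, and the second part becomes a special case of the
first.

\item The larger simplification is in the third part. The proof in
\cite[Lemma 2.3]{JLO} continues the Dirichlet series of $f(n)$ past the line
$\Re(s)=\theta$, locates a point of that line where it does not vanish, and
produces one of two kinds of singularity there in an Euler product. Its authors
remark that they do not see how to avoid this non-pretentious step. We make
$S_{f'}(x)$ large directly, and all that we need about the distribution of
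primes is the divergence of $\sum 1/p$. Their hypothesis $\beta\geq2\alpha-1$
plays no role.

\item From \cite{JLO} we keep the convolution $g=f*h$, the elementary bounds for
$h(p^k)$, and the idea of turning $f(p)$ through an angle of roughly
$\pm p^{\theta-1}$, with signs read off from real or imaginary parts. That the
primes in $(x/2,x]$ can be used to steer a sum of length $x$ is a familiar
observation. It lies behind the usual examples of sums of size $x/\log x$, as in
\cite{MV1977} and the introduction of \cite{JLO}.
\end{enumerate}

The statement in \cite{JLO} also allows $\sigma=\alpha=\theta$ in the first part
and $\alpha=\theta$ in the second. In that case, however, the last step in the
proof of \cite[Proposition 2.1]{JLO} treats $\sum_{m\leq x}1/m$ as bounded. Our
second theorem shows that the case really must be excluded, and that the loss in
it is small. This theorem is not used in the proof of Theorem \ref{thm:main}.

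\begin{theorem}
\label{thm:boundary}
Let $\beta\in(0,1)$ and $\alpha=\theta$.
\begin{enumerate}
\item If $f(n)$ and $g(n)$ are as in Theorem \ref{thm:main} and
$H(\beta)<\infty$, then $S_g(x)\ll x^\theta\exp(C\sqrt{\log\log x})$ for some
constant $C=C(f,g,\beta)$.
\item There are completely multiplicative $f(n)$ and $g(n)$ satisfying these
hypotheses for which $S_g(x)$ is not $O(x^\theta)$.
\end{enumerate}
\end{theorem}

To reach exponents below $1/2$, and to allow unbounded functions, Jung and Lemke
Oliver introduced a second notion, \emph{strong pretentiousness}. (A condition
of this kind was later used by Aymone \cite{Aymone} to find functions resembling
$\mu(n)$ with small partial sums.) The relevant quantities are
\[\hat{\mathbb{D}}_{\beta,k}(f,g):=\sum_p\sum_{j=1}^k
\frac{|f(p^j)-g(p^j)|}{p^{j\beta}},\qquad
\hat H_Y(\sigma):=\sum_{p\leq Y}\sum_{j=1}^\infty\frac{|h(p^j)|}{p^{j\sigma}},\]
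where now $\beta>0$ is arbitrary. The next two results are
\cite[Theorems 1.3 and 1.4]{JLO}, proved there by means of determinants and
symmetric polynomials. Each turns out to follow in a few lines from an identity
between power series.

\begin{theorem}
\label{thm:strong}
Suppose that $f(n),g(n)\ll n^\delta$ are multiplicative, that
$\hat{\mathbb{D}}_{\beta,k}(f,g)<\infty$, and that $S_f(x)\ll x^\alpha$. Let
$\sigma\geq\max(\alpha,\beta)$ and $\sigma>\delta+1/(k+1)$. Then, for a suitable
$Y>0$, the condition $\hat H_Y(\sigma)<\infty$ implies that $S_g(x)\ll x^\sigma$.
\end{theorem}

\begin{theorem}
\label{thm:degree}
Suppose that each of $f(n)$ and $g(n)$ is a convolution of $d$ completely
multiplicative functions bounded by $1$ in modulus. If
$\hat{\mathbb{D}}_{\beta,d}(f,g)<\infty$ and $S_f(x)\ll x^\alpha$, then
$S_g(x)\ll x^{\max(\alpha,\beta)}$.
\end{theorem}

Section \ref{sec:beta} concerns $\beta$-pretentiousness and contains the proofs
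of Theorems \ref{thm:main} and \ref{thm:boundary}. Theorems \ref{thm:strong} and
\ref{thm:degree} are proved in Section \ref{sec:strong}.

\section{The $\beta$-distance: Theorems \ref{thm:main} and \ref{thm:boundary}}
\label{sec:beta}

The whole proof of Theorem \ref{thm:main} is in Section \ref{subsec:main}, and
the boundary case is treated in Section \ref{subsec:boundary}. Implied constants
may depend on the functions and exponents involved. Recall that a nonnegative
multiplicative function is summable as soon as it is summable over the prime
powers.

\subsection{Proof of Theorem \ref{thm:main}}
\label{subsec:main}

Both halves of the proof turn on the threshold $p^{\theta-1}$. Changes to $f(p)$
larger than this are controlled by $\mathbb{D}_\beta$, while slightly smaller
ones can be made at every prime.

\begin{proof}[Proof of parts (1) and (2)]
For completely multiplicative functions, $h(p^k)=g(p)^{k-1}(g(p)-f(p))$ is
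bounded, so $H(\tau)<\infty$ for all $\tau>0$. It is therefore enough to prove
(1).

Define a multiplicative function $w(n)$ by
\[w(p):=p^{1-\theta}|h(p)|^2,\qquad w(p^k):=|h(p^k)|\quad(k\geq2).\]
For each prime, either $|h(p)|\leq p^{\theta-1}$ or $|h(p)|\leq w(p)$. Hence
\[|h(n)|\leq\sum_{ab=n}a^{\theta-1}w(b)\]
when $n$ is a prime power, and so for all $n$, both sides being multiplicative.
It follows that
\[S_g(x)=\sum_{n\leq x}h(n)S_f\Big(\frac xn\Big)
\ll\sum_{b\leq x}w(b)\Big(\frac xb\Big)^{\alpha}\sum_{a\leq x/b}a^{\theta-\alpha-1}
\ll x^\sigma\sum_{b=1}^\infty\frac{w(b)}{b^\sigma}.\]
Here the sum over $a$ is $O((x/b)^{\sigma-\alpha})$: if $\sigma>\alpha$ we use
$\theta\leq\sigma$, and if $\sigma=\alpha$ we use $\theta<\alpha$.

It remains to sum $w(b)/b^\sigma$ over prime powers. The primes contribute at
most $2\mathbb{D}_\beta(f,g)^2$, because $\sigma+\theta-1\geq\beta$ and
\[|h(p)|^2=|g(p)-f(p)|^2\leq2\big(1-\Re(f(p)\bar g(p))\big).\]
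For the higher powers, we need
\begin{equation}
\label{eq:higher}
\sum_p\sum_{k\geq2}\frac{|h(p^k)|}{p^{k\sigma}}<\infty.
\end{equation}
The relation $g=f*h$ gives $|h(p^k)|\leq1+\sum_{0\leq j<k}|h(p^j)|$, whence
$|h(p^k)|\leq2^k$. If $p^\sigma>2$, the inner sum in \eqref{eq:higher} is thus
$O(p^{-2\sigma})$, which is summable since $\sigma>1/2$. Each of the finitely
many other primes has $p^{2\sigma-1}\leq4$, and so occurs in the convergent
series $H(2\sigma-1)$. For these primes $|h(p^k)|/p^{k\sigma}\ll p^{-k/2}$, and
\eqref{eq:higher} follows.
\end{proof}

\begin{proof}[Proof of part (3)]
Since $1-|f(p)|\leq1-\Re(f(p)\bar g(p))$, we have
\begin{equation}
\label{eq:modulus}
\sum_p\frac{1-|f(p)|}{p^\beta}<\infty.
\end{equation}
Put $t_p:=p^{\theta-1}/\log(2p)\in(0,1)$. Given signs $\omega_p=\pm1$, let
$f'(n)$ be completely multiplicative with
\[f'(p):=f(p)\Big(\sqrt{1-t_p^2}+i\omega_pt_p\Big).\]
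Then $|f'(p)|=|f(p)|$, and
\[1-\Re\big(f(p)\overline{f'(p)}\big)=1-|f(p)|^2\sqrt{1-t_p^2}
\leq2(1-|f(p)|)+t_p^2.\]
As $t_p^2/p^\beta=1/(p\log^2(2p))$ is summable, \eqref{eq:modulus} shows that
$\mathbb{D}_\beta(f,f')<\infty$ whatever the signs are.

Take $x=2,4,8,\dots$ in turn, and suppose that $\omega_p$ has been chosen for
$p\leq x/2$. A prime in $(x/2,x]$ divides no $n\leq x$ other than itself, so
\[S_{f'}(x)=A+\sum_{x/2<p\leq x}\omega_pz_p,\qquad z_p:=it_pf(p),\]
where $A$ is already determined. Either the real parts or the imaginary parts of
these $z_p$ have absolute values totalling at least $\frac12\sum|z_p|$. Choose
the $\omega_p$ so that those parts of the $\omega_pz_p$ all have the sign of the
corresponding part of $A$ (positive, say, if that part is zero). Then
\begin{equation}
\label{eq:large}
|S_{f'}(x)|\geq\frac12\sum_{x/2<p\leq x}t_p|f(p)|
\geq\frac{x^\theta}{4\log(2x)}\sum_{x/2<p\leq x}\frac{|f(p)|}{p},
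\end{equation}
and later choices do not affect $S_{f'}(x)$.

If $S_{f'}(x)\ll x^{\theta-\epsilon}$, the last sum in \eqref{eq:large} is
$O(x^{-\epsilon}\log(2x))$. Adding over $x=2,4,8,\dots$ gives
$\sum_p|f(p)|/p<\infty$. By \eqref{eq:modulus} and $\beta\leq1$, this forces
$\sum_p1/p$ to converge, a contradiction.
\end{proof}

\begin{remark*}
If $\beta<1$, then \eqref{eq:modulus} and Chebyshev's estimates give
$\sum_{x/2<p\leq x}|f(p)|=\pi(x)-\pi(x/2)+O(x^\beta)\gg x/\log x$ for large $x$.
Thus \eqref{eq:large} even yields $|S_{f'}(x)|\gg x^\theta/\log^2x$ at every
large power of $2$.
\end{remark*}

\subsection{Proof of Theorem \ref{thm:boundary}}
\label{subsec:boundary}

\begin{proof}[Proof of part (1)]
The proof of \eqref{eq:higher} does not involve $\alpha$, so it applies with
$\sigma=\theta$. Therefore
\[S_g(x)\ll x^\theta\sum_{n\leq x}\frac{|h(n)|}{n^\theta}
\ll x^\theta\exp\Big(\sum_{p\leq x}\frac{|h(p)|}{p^\theta}\Big).\]
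By the Cauchy--Schwarz inequality, the square of the last sum is at most
$2\mathbb{D}_\beta(f,g)^2\sum_{p\leq x}1/p\ll\log\log x$.
\end{proof}

For the counterexample we quote two textbook estimates, both for $y\geq2$. The
first is Mertens' theorem for progressions \cite[Corollary 4.12]{MV2007}, which
gives
\begin{equation}
\label{eq:mertens}
\sum_{\substack{p\leq y\\ p\equiv\pm2\ (\mathrm{mod}\ 5)}}\frac1p
=\frac12\log\log y+O(1).
\end{equation}
The second \cite[Theorem 2.14]{MV2007} is that a nonnegative multiplicative
function $u(n)$, supported on squarefree integers and bounded on primes,
satisfies
\begin{equation}
\label{eq:mean}
\sum_{n\leq y}u(n)\ll\frac{y}{\log y}\sum_{n\leq y}\frac{u(n)}{n}
\leq\frac{y}{\log y}\exp\Big(\sum_{p\leq y}\frac{u(p)}{p}\Big).
\end{equation}

\begin{proof}[Proof of part (2)]
Note that $1/2<\theta<1$. Let $\chi$ be the character modulo $5$ with
$\chi(2)=i$, and put $\eta_p:=1/\log\log p$. Let $\mathcal{P}$ be the set of
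primes $p\equiv\pm2\pmod5$ which are so large that $0<\eta_p\leq1$ and
$3p^{\theta-1}\leq1/2$. For $p\in\mathcal{P}$ we have $\chi(p)=\pm i$, so for
$0\leq r\leq1/2$ the point
\[\phi_p(r):=r+\chi(p)\sqrt{1-r^2}=\chi(p)+r+O(r^2)\]
lies on the unit circle, and $\phi_p'(r)\ll1$. Define completely multiplicative
functions by
\[f(p):=\phi_p\big(2p^{\theta-1}\big),\qquad
g(p):=\phi_p\big((2+\eta_p)p^{\theta-1}\big)\qquad(p\in\mathcal{P}),\]
and by $f(p):=g(p):=\chi(p)$ at all other primes. As we have seen, complete
multiplicativity ensures that $H(\beta)<\infty$. Partial summation in
\eqref{eq:mertens} shows that, for $0<\delta\leq1$,
\begin{equation}
\label{eq:sums}
\sum_{p\in\mathcal{P}}\frac{\eta_p^2}{p}<\infty,\qquad
\sum_{p\in\mathcal{P}}\frac{\eta_p}{p}=\infty,\qquad
\sum_{p\in\mathcal{P}}\frac{2}{p^{1+\delta}}=\log\frac1\delta+O(1).
\end{equation}
A prime $p\in\mathcal{P}$ contributes
$\frac12|f(p)-g(p)|^2/p^\beta\ll\eta_p^2/p$ to $\mathbb{D}_\beta(f,g)^2$, and the
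only other prime to contribute is $5$. Hence $f(n)$ and $g(n)$ are
$\beta$-pretentious.

We next check that $S_f(x)\ll x^\theta$. Write $f=\chi*v$, so that
$v(p^k)=f(p)^{k-1}(f(p)-\chi(p))$, and let $u(n):=\mu(n)^2|v(n)|n^{1-\theta}$.
Then $u(p)=2+O(p^{\theta-1})$ on $\mathcal{P}$, and $u(p)=0$ elsewhere. By
\eqref{eq:mertens} and \eqref{eq:mean} we have $\sum_{a\leq y}u(a)\ll y$, and so
$\sum_{a\leq y}\mu(a)^2|v(a)|\ll y^\theta$ for $y\geq1$ by partial summation.
Every integer is the product of a squarefree number and a squarefull number
coprime to it. Since $S_\chi(x)$ is bounded, we obtain
\[S_f(x)\ll\sum_{n\leq x}|v(n)|
\ll x^\theta\sum_{b\text{ squarefull}}\frac{|v(b)|}{b^\theta}\ll x^\theta,\]
the last series converging because $|v(p^k)|\leq2$ and $\theta>1/2$.

Finally, suppose that $S_g(x)\ll x^\theta$. Then
\[L(s,g):=\sum_{n=1}^\infty\frac{g(n)}{n^s}=s\int_1^\infty\frac{S_g(x)}{x^{s+1}}\,dx\]
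is analytic for $\Re(s)>\theta$, and $L(\theta+\delta,g)\ll1/\delta$ for
$0<\delta\leq1$. For $\Re(s)>1$, the Euler products give
\[L(s,g)=L(s,\chi)e^{E(s)},\qquad
E(s):=\sum_{p\in\mathcal{P}}\sum_{k=1}^\infty\frac{g(p)^k-\chi(p)^k}{kp^{ks}}.\]
The series $E(s)$ converges absolutely for $\Re(s)>\theta$, so the identity
persists there. Its terms with $k\geq2$ total $O(1)$, and
$g(p)-\chi(p)=(2+\eta_p)p^{\theta-1}+O(p^{2\theta-2})$ on $\mathcal{P}$. Since
$\sum_pp^{\theta-2}$ converges, \eqref{eq:sums} gives
\[E(\theta+\delta)=\log\frac1\delta
+\sum_{p\in\mathcal{P}}\frac{\eta_p}{p^{1+\delta}}+O(1),\]
where the sum tends to infinity as $\delta\to0^+$. Moreover
$L(\theta,\chi)\neq0$, because its real part is
\[\sum_{m\geq0}\big((5m+1)^{-\theta}-(5m+4)^{-\theta}\big)>0.\]
Thus $\delta|L(\theta+\delta,g)|\to\infty$, which is a contradiction.
\end{proof}

\section{The strong distance: Theorems \ref{thm:strong} and \ref{thm:degree}}
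\label{sec:strong}

For a prime $p$, consider the formal power series
\[F:=\sum_{j\geq0}f(p^j)X^j,\qquad G:=\sum_{j\geq0}g(p^j)X^j,\]
whose quotient is $G/F=\sum_{j\geq0}h(p^j)X^j$. Given $\sigma\geq\alpha$, put
$\|\sum c_jX^j\|:=\sum|c_j|p^{-j\sigma}$. This norm is submultiplicative, and
\[S_g(x)\ll x^\sigma\sum_{n\leq x}\frac{|h(n)|}{n^\sigma}
\leq x^\sigma\exp\Big(\sum_p\|G/F-1\|\Big).\]
For both theorems, then, we need only show that $\sum_p\|G/F-1\|$ converges.

\subsection{Proof of Theorem \ref{thm:strong}}

Since $\|F-1\|\ll p^{\delta-\sigma}$, there is a $Y$ such that
$\|F-1\|\leq1/2$ for $p>Y$. For these primes, the geometric series
$1/F=\sum_{j\geq0}(1-F)^j$ shows that $\|1/F\|\leq2$, and so
\[\|G/F-1\|\leq2\|G-F\|
\ll\sum_{j=1}^k\frac{|f(p^j)-g(p^j)|}{p^{j\beta}}+p^{-(k+1)(\sigma-\delta)}.\]
The right side is summable over $p$ by hypothesis, and the primes $p\leq Y$
contribute exactly $\hat H_Y(\sigma)$. \qed

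\subsection{Proof of Theorem \ref{thm:degree}}

Take $\sigma=\max(\alpha,\beta)$. Each of $P:=1/F$ and $Q:=1/G$ is a product of
$d$ factors $1-cX$ with $|c|\leq1$, so $\|P\|,\|Q\|\leq2^d$ and
$\|G\|\leq(1-2^{-\sigma})^{-d}$. Let $\Delta$ be the part of $G-F$ of degree at
most $d$. Then
\[P-Q=PQ(G-F)\equiv PQ\Delta\pmod{X^{d+1}}.\]
As $P-Q$ has degree at most $d$, it is a truncation of $PQ\Delta$. Consequently
\[\|G/F-1\|=\|G(P-Q)\|\leq4^d(1-2^{-\sigma})^{-d}\|\Delta\|,\]
and $\sum_p\|\Delta\|\leq\hat{\mathbb{D}}_{\beta,d}(f,g)<\infty$. \qed

\end{document}
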